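# A one-identity proof of the Cherednichenko–Waurick homogenisation estimate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cherednichenko and Waurick proved an operator-norm homogenisation estimate of order $\varepsilon$ for one-dimensional periodic first-order systems. In fractional elasticity their constant grows at most quadratically in the frequency. We derive the full theorem from one application of the product rule. The proof works for every period and every quasimomentum, and gives an explicit constant. A second application of the same identity lowers the frequency exponent from $2$ to $3/2$, which is optimal.

## 1. The theorem and its history

### Statement

For a bounded measurable $1$-periodic function $F$, scalar or matrix-valued, write $\operatorname{av}F=\int_0^1F$. Let $\|F\|_\infty$ be the essential supremum of its pointwise operator norm. For $\gamma>0$, let $\mathcal M_\gamma$ be the set of such functions $M:\mathbb R\to\mathbb C^{2\times2}$ with $\frac12(M+M^*)\ge\gamma$ almost everywhere.

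We work in $H=L^2(0,1;\mathbb C^2)$. For $\varepsilon>0$, $\theta\in\mathbb R$ and $M\in\mathcal M_\gamma$, put

$$
J=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad P=\frac{d}{dy}+i\varepsilon\theta,\qquad M_0=\operatorname{av}M,
$$

$$
L=M-\varepsilon^{-1}JP,\qquad L_0=M_0-\varepsilon^{-1}JP .
$$

The operators $P$, $L$, $L_0$ have the common domain

$$
H^1_\#=\{u\in H^1(0,1;\mathbb C^2):u(0)=u(1)\}.
$$

In the notation of [1], $JP=A_{\varepsilon\theta}$.

Fractional elasticity is the equation $\partial_t^2u-\partial_x(C+D\partial_t^\alpha)\partial_xu=f$. As in [1], we assume that $\alpha\in(0,1]$, that $C,D\ge0$ are bounded, measurable and $1$-periodic, and that

$$
s_0:=C+D\nu_0^\alpha\ge c\quad\text{a.e., for some }\nu_0,c>0 .
$$

After the Fourier–Laplace transform in time, the system for velocity and stress has the coefficient

$$
M=z\begin{pmatrix}1&0\\0&a\end{pmatrix},\qquad a=\frac1{C+Dz^\alpha},\qquad z=\nu+i\xi, \tag{1}
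$$

where powers of $z$ are principal values.

**Theorem 1.**

**(a)** *Let $M\in\mathcal M_\gamma$ and $m=\|M\|_\infty$. For all $\varepsilon>0$ and $\theta\in\mathbb R$, the operators $L$ and $L_0$ have bounded inverses, and*

$$
\|L^{-1}-L_0^{-1}\|\le K\varepsilon,\qquad K=\frac{m}{2\gamma}\Big(1+\frac m\gamma\Big).
$$

**(b)** *There is $\gamma>0$ such that the coefficient (1) belongs to $\mathcal M_\gamma$ for all $\nu\ge\nu_0$ and $\xi\in\mathbb R$. For each such $\nu$, the constant in (a) satisfies $K\le\kappa(1+\xi^2)$, with $\kappa$ independent of $\xi$, $\varepsilon$ and $\theta$.*

This contains both assertions of the main theorem of [1] (Theorem 3.2 there), which is stated for small $\varepsilon$, for $\varepsilon\theta\in[-\pi,\pi)$, and for sufficiently large $\nu$.

### Earlier proofs

Cherednichenko and Waurick [1, §§4–6] split $H$ into the constants and their orthogonal complement, and establish a uniform spectral gap on the complement. They then factor the resolvent through a Schur complement and estimate the factors by Neumann series.

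The simplest earlier proof known to me is that of Cooper and Waurick [2, §2], which applies to a more general abstract class of operators. It avoids inverting the Schur complement, but keeps the splitting and the spectral gap. It inverts the two diagonal blocks, one by a Neumann series for small $\varepsilon$, and estimates a coupled system for the two components of the solution. Each resolvent is then compared with a third, compressed one.

Franz and Waurick [3, §2.1] specialise this argument to the present system on a circle. They record the constant

$$
\frac1\pi\Big(2\Big(1+\frac m\gamma\Big)^2+1\Big).
$$

### What is new

The proof below replaces all these steps by one exact identity, formula (4). It uses no splitting, spectral gap, Poincaré inequality, series, intermediate operator or smallness condition. The one step it shares with the earlier proofs is the standard fact that $L$ and $L_0$ are invertible, which we also prove.

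The key observation is that $J$ is invertible. The derivative $P$ can therefore be expressed through either $L$ or $L_0$, and cancelled against the corresponding inverse.

There are three by-products:

- The constant $K$ is smaller than the one in [3] for every value of $m/\gamma$.
- The estimate on the whole line follows without the Gelfand transform (Corollary 2).
- The frequency exponent in (b) improves from $2$ to the optimal value $3/2$ (Theorem 3).

Passing to the primitive of an oscillating coefficient is a classical idea from averaging theory [4]. It also underlies resolvent convergence results for singular Sturm–Liouville operators [5]. Borisov [6] treats oscillating lower-order terms of second-order operators as small perturbations in multiplier norms. Dang, Gorb and Jiménez Bolaños [7] base a general homogenisation framework on commutators and error identities. Our argument is a particularly explicit instance of these ideas, but it uses no result from these works.

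## 2. Proof of Theorem 1

### Part (a)

**The inverses.** The operator $JP$ is skew-selfadjoint, because $P$ is skew-selfadjoint and $J=J^*=J^{-1}$ commutes with $P$. Hence $L$ is closed, $L^*=M^*+\varepsilon^{-1}JP$, and

$$
\operatorname{Re}\langle Lu,u\rangle=\operatorname{Re}\langle L^*u,u\rangle\ge\gamma\|u\|^2\qquad(u\in H^1_\#).
$$

Thus $\|Lu\|\ge\gamma\|u\|$, so $L$ is injective with closed range. The range is dense because $\ker L^*=\{0\}$. The same applies to $L_0$, since $M_0\in\mathcal M_\gamma$ and $\|M_0\|\le m$. So $R=L^{-1}$ and $R_0=L_0^{-1}$ exist and have norm at most $1/\gamma$.

**A primitive.** For a bounded $1$-periodic function $F$, set

$$
(SF)(y)=\int_0^1\big(t-\tfrac12\big)F(y+t)\,dt=\int_y^{y+1}\big(t-y-\tfrac12\big)F(t)\,dt .
$$

This function is periodic and Lipschitz. Differentiating the second expression and estimating the first gives

$$
(SF)'=F-\operatorname{av}F,\qquad \|SF\|_\infty\le\tfrac14\|F\|_\infty. \tag{2}
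$$

**The identity.** Since $J^2=1$ and $JP=PJ$, the definitions of $L_0$ and $L$ can be rewritten as

$$
P=\varepsilon(M_0-L_0)J=\varepsilon J(M-L).
$$

Let $\Phi$ be any periodic Lipschitz matrix function. Multiplication by $\Phi$ preserves $H^1_\#$, and on that space the product rule gives

$$
\Phi'=P\Phi-\Phi P=\varepsilon\big[(M_0-L_0)J\Phi-\Phi J(M-L)\big]. \tag{3}
$$

Multiply by $R_0$ on the left and by $R$ on the right. Since $R$ maps $H$ into $H^1_\#$, we obtain on all of $H$

$$
\boxed{\,R_0\Phi'R=\varepsilon\big[(R_0M_0-1)\,J\Phi R-R_0\Phi J\,(MR-1)\big].\,} \tag{4}
$$

Now take $\Phi=SM$. By (2), $\Phi'=M-M_0=L-L_0$, so the left side of (4) is $R_0-R$. Each of the two products in the bracket has norm at most $(1+\frac m\gamma)\cdot\frac m4\cdot\frac1\gamma$. This proves (a). $\square$

### Part (b)

It remains to bound $\gamma$ and $m$ for the coefficient (1). The function $\log\cos$ is concave on $(-\frac\pi2,\frac\pi2)$ and vanishes at $0$. Hence $\cos\beta t\ge(\cos t)^\beta$ on that interval for $0\le\beta\le1$. Taking $t=\arg z$ gives

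$$
\operatorname{Re}(z^\beta)\ge\nu^\beta\ge\nu_0^\beta .
$$

Put $s=C+Dz^\alpha$. Then $|s|\ge\operatorname{Re}s\ge s_0\ge c$, and

$$
\operatorname{Re}(z\bar s)=C\nu+D|z|^{2\alpha}\operatorname{Re}(z^{1-\alpha})
\ge\nu_0\big(C+D|z|^{2\alpha}\nu_0^{-\alpha}\big)
\ge\nu_0\frac{(C+D|z|^\alpha)^2}{s_0}
\ge\nu_0\frac{|s|^2}{s_0}.
$$

The middle inequality is Cauchy–Schwarz. As $a=1/s$, we get $|a|\le1/c$ and $\operatorname{Re}(za)\ge\nu_0/s_0$. Therefore $M\in\mathcal M_\gamma$ and $m\le b|z|$, where

$$
\gamma=\frac{\nu_0}{\max\{1,\|s_0\|_\infty\}},\qquad b=\max\{1,1/c\}. \tag{5}
$$

Finally, $m\ge\gamma$, so

$$
K\le\frac{m^2}{\gamma^2}\le\frac{b^2(1+\nu^2)}{\gamma^2}\,(1+\xi^2).\qquad\square
$$

This completes the proof of the main theorem of [1].

## 3. Further consequences of the identity

### The whole line

The next statement recovers [1, Corollary 3.3], now for every $\varepsilon>0$.

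**Corollary 2.** *Let $M\in\mathcal M_\gamma$ and let $K$ be as in Theorem 1(a). For all $\varepsilon>0$, in the operator norm of $L^2(\mathbb R;\mathbb C^2)$,*

$$
\big\|(M(\cdot/\varepsilon)-J\partial_x)^{-1}-(M_0-J\partial_x)^{-1}\big\|\le K\varepsilon .
$$

*Proof.* Repeat the proof of (a) with $P=\varepsilon\partial_x$ on $H^1(\mathbb R;\mathbb C^2)$, evaluating $M$, $\Phi$ and $\Phi'$ at $x/\varepsilon$. The operator $P$ is still skew-selfadjoint, multiplication by $\Phi(\cdot/\varepsilon)$ preserves its domain, and (3) is unchanged. $\square$

### The optimal frequency exponent

**Theorem 3.** *Let $M$ be the coefficient (1).*

**(i)** *There is $\kappa'$, depending only on $\nu_0$, $c$ and $\|s_0\|_\infty$, such that*

$$
\|L^{-1}-L_0^{-1}\|\le\kappa'|z|^{3/2}\varepsilon\qquad(\operatorname{Re}z\ge\nu_0,\ \varepsilon>0,\ \theta\in\mathbb R).
$$

**(ii)** *Suppose that $D=0$ and that $C$ is not almost everywhere constant. Fix $\nu\ge\nu_0$, and take $\varepsilon=|z|^{-3/2}$ and $\theta=\xi\sqrt{\operatorname{av}(1/C)}$. Then*

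$$
\liminf_{\xi\to\infty}\|L^{-1}-L_0^{-1}\|>0 .
$$

In (ii), both $\varepsilon$ and $\varepsilon\theta$ tend to $0$. So the factor $|z|^{3/2}$ in (i) cannot in general be replaced by $o(|z|^{3/2})$. This remains true if one restricts to $\varepsilon\theta\in[-\pi,\pi)$ and $\varepsilon\le\varepsilon'$, with $\varepsilon'$ independent of $\xi$.

For conservative wave equations, the exponent $3/2$ is known as a spatial Sobolev exponent from the work of Dorodnyi and Suslina [8, 9], who use analytic perturbation theory. Theorem 3 is a frequency-domain counterpart, and its upper bound covers the whole fractional family (1).

*Proof.* Let $\gamma$ be as in (5), and write $T\Phi=M_0J\Phi-\Phi JM$. Identity (4) can be rearranged as

$$
R_0\Phi'R=\varepsilon R_0(T\Phi)R+\varepsilon(R_0\Phi J-J\Phi R).
$$

Hence every periodic Lipschitz $\Phi$ satisfies

$$
\|R_0\Phi'R-\varepsilon R_0(T\Phi)R\|\le\frac{2\varepsilon}{\gamma}\|\Phi\|_\infty. \tag{6}
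$$

Put $a_0=\operatorname{av}a$, $\varphi=Sa$ and $\psi=S\varphi$. Since $\int_0^1(t-\frac12)\,dt=0$, we have $\operatorname{av}\varphi=0$. Thus (2) gives $\varphi'=a-a_0$ and $\psi'=\varphi$. Define

$$
\Phi=z\begin{pmatrix}0&0\\0&\varphi\end{pmatrix},\qquad
\Psi=z^2\begin{pmatrix}0&\psi\\-\psi&0\end{pmatrix},\qquad
W=\psi\begin{pmatrix}-2&0\\0&a+a_0\end{pmatrix}.
$$

Multiplying out the matrices gives

$$
\Phi'=M-M_0,\qquad T\Phi=z^2\begin{pmatrix}0&\varphi\\-\varphi&0\end{pmatrix}=\Psi',\qquad T\Psi=z^3W .
$$

Applying (6) first to $\Phi$ and then to $\Psi$, we obtain

$$
\big\|R_0-R-\varepsilon^2z^3R_0WR\big\|\le\frac2\gamma\Big(\varepsilon|z|\,\|\varphi\|_\infty+\varepsilon^2|z|^2\|\psi\|_\infty\Big). \tag{7}
$$

Because $|a|\le1/c$, the functions $\varphi$, $\psi$ and $W$ are bounded in terms of $c$ alone.

**(i)** Let $t=\varepsilon|z|^{3/2}$. If $t\ge1$, then $\|R_0-R\|\le2/\gamma\le2t/\gamma$. If $t\le1$, then

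$$
\varepsilon|z|\le t\nu_0^{-1/2},\qquad \varepsilon^2|z|^2\le t\nu_0^{-1},\qquad \varepsilon^2|z|^3\le t,
$$

and the claim follows from (7).

**(ii)** Now $a=1/C$ is positive, and $a$, $\varphi$, $\psi$, $W$ are real and independent of $z$. Consider the constant functions

$$
w=\begin{pmatrix}\sqrt{a_0}\\1\end{pmatrix},\qquad g=\sqrt{a_0}\,Jw=\begin{pmatrix}\sqrt{a_0}\\a_0\end{pmatrix}.
$$

We have $M_0w=zg$, $M_0^*w=\bar zg$ and $\varepsilon^{-1}JPw=i\theta Jw=i\xi g$. Therefore $L_0w=L_0^*w=\nu g$, that is, $R_0g=R_0^*g=w/\nu$. It follows that

$$
\nu^2\langle R_0WR_0g,g\rangle=\langle Ww,w\rangle=\int_0^1\psi\,(a-a_0)=\int_0^1\psi\varphi'=-\int_0^1\varphi^2 .
$$

The last integral is nonzero because $a$ is not constant. So $\|R_0WR_0\|\ge\delta$ for some $\delta>0$ independent of $\xi$.

Our choice of $\varepsilon$ gives $|\varepsilon^2z^3|=1$ and makes the right side of (7) of order $|z|^{-1/2}$. Hence

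$$
\delta\le\|R_0WR\|+\|R_0W(R_0-R)\|\le\Big(1+\frac{\|W\|_\infty}{\gamma}\Big)\|R_0-R\|+O(|z|^{-1/2}).
$$

Letting $\xi\to\infty$ proves (ii). $\square$
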